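# Primarity and isomorphic classification of tensor products of $\ell_p$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p_1,\dots,p_N<\infty$. We prove that $\ell_{p_1}\hat\otimes\cdots\hat\otimes\ell_{p_N}$ is primary if and only if, for all $k\ne l$, either $1/p_k+1/p_l\le1$ or $p_k=p_l$. This completes the partial classification of Arias and Farmer. We also prove that the isomorphism class of this space determines $N$ and the exponents, with multiplicities. Both results hold for the injective preduals as well.

## 1. Introduction

Scalars are real or complex. A Banach space $E$ is *primary* if $E=E_1\oplus E_2$ implies $E\cong E_1$ or $E\cong E_2$. We write $E\hookrightarrow_c F$ if $E$ is isomorphic to a complemented subspace of $F$. For $\mathbf p=(p_1,\dots,p_N)\in(1,\infty)^N$ put
$$X(\mathbf p)=\ell_{p_1}\hat\otimes\cdots\hat\otimes\ell_{p_N},\qquad X^\vee(\mathbf p)=\ell_{p_1'}\check\otimes\cdots\check\otimes\ell_{p_N'},$$
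where primes denote conjugate exponents. Thus $X^\vee(\mathbf p)^*=X(\mathbf p)$.

Give $k\in[N]=\{1,\dots,N\}$ the *weight* $a_k=1/p_k$, and put $a(A)=\sum_{k\in A}a_k$. Let $G(\mathbf p)$ be the graph on $[N]$ in which distinct $k,l$ are adjacent when $a_k+a_l>1$.

### Previously known results

Arias and Farmer [AF] proved the following.

* $X(\mathbf p)$ and $X^\vee(\mathbf p)$ are primary if $G(\mathbf p)$ has no edges, and $X(\mathbf p)$ is primary if all the $p_k$ are equal (Theorems 3.1, 3.3, 3.4).
* $X(\mathbf p)$ is not primary if there is an edge such that neither endpoint's weight is a sum of one or more of the other weights (Theorem 4.2).
* $\ell_q$ embeds in $X(\mathbf p)$ exactly when $1/q=\min(1,a(A))$ for some nonempty $A$ (Theorem 4.1). They suggested extending this to embeddings of tensor products.

These results leave cases of the primarity question open for every $N\ge3$, and I know of no later work closing them. The 2026 catalogue of Acuaviva and Kania [AK] cites [AF] for these spaces and leaves their factorisation properties undetermined.

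The $\ell_q$-subspaces distinguish the powers $\hat\otimes^n\ell_p$ and $\hat\otimes^m\ell_p$, $n<m$, only when $n<p$. Causey and Dilworth [CD] distinguished all projective tensor powers of $c_0$ and of certain other asymptotic-$c_0$ spaces. That class does not contain $\ell_p$.

### New results

**Theorem A.** *For $X=X(\mathbf p)$ the following are equivalent.*

1. *For all $k\neq l$, either $1/p_k+1/p_l\le 1$ or $p_k=p_l$.*
2. *$X$ is primary.*
3. *$X^\vee(\mathbf p)$ is primary.*
4. *$X$ has the uniform primary factorisation property: for every $T\in B(X)$, the identity factors through $T$ or through $\mathrm{Id}-T$, with a constant independent of $T$.*
5. *$B(X)$ has a unique maximal two-sided ideal.*

For example, $\ell_{3/2}\hat\otimes\ell_{3/2}\hat\otimes\ell_3$ is primary, and $\ell_{5/4}\hat\otimes\ell_{5/2}\hat\otimes\ell_{5/2}$ is not. Neither is covered by the theorems of [AF].

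**Theorem B.** *Let $\mathbf p\in(1,\infty)^N$ and $\mathbf q\in(1,\infty)^M$. If $X(\mathbf p)\hookrightarrow_cX(\mathbf q)$ and $X(\mathbf q)\hookrightarrow_cX(\mathbf p)$, then $M=N$ and $\mathbf q$ is a permutation of $\mathbf p$. In particular, this holds if $X(\mathbf p)\cong X(\mathbf q)$ or $X^\vee(\mathbf p)\cong X^\vee(\mathbf q)$.*

Consequently, for each $1<p<\infty$ the projective tensor powers of $\ell_p$ are pairwise non-isomorphic. So are the injective powers and, by [AF, Lemma 5.2], the symmetric projective powers.

Call $\mathbf q$ *non-resonant for* $\mathbf p$ if no non-isolated vertex $j$ of $G(\mathbf q)$ satisfies $1/q_j=a(A)$ with $A\subset[N]$, $|A|\ge2$. This is automatic if all $q_j\ge2$, or if all $p_k\le2$.

**Theorem C.**

(a) *If $\mathbf q$ is non-resonant for $\mathbf p$, then $X(\mathbf q)\hookrightarrow_cX(\mathbf p)$ if and only if there are pairwise disjoint $A_1,\dots,A_M\subset[N]$ with $a(A_j)=1/q_j$.*

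(b) *If $\mathbf p$ is non-resonant for itself, the maximal ideals of $B(X(\mathbf p))$ correspond bijectively to the acyclic orientations of $G(\mathbf p)$ modulo weight-preserving permutations. For instance, if the $p_k$ are distinct and at most $2$, there are exactly $N!$ maximal ideals.*

I do not know whether non-resonance can be dropped from Theorem C. Theorems A and B need no such hypothesis.

The strategy of compressing an operator to a multiplier (§3) comes from Blower [Bl] and Arias–Farmer. The main new tools are a normal form for complemented embeddings (§4) and a rigidity theorem for that form (§6).

## 2. Preliminaries

Fix $X=X(\mathbf p)$ and $G=G(\mathbf p)$. Index the basis of the $k$-th factor by
$$\mathbb N_k=\{n\ge1:n\equiv k \pmod N\}.$$
Multi-indices $\alpha$ range over $\prod_k\mathbb N_k$. Write $e_\alpha=\bigotimes_ke_{\alpha_k}$, with coordinate functional $e_\alpha^*$. The entries of $\alpha$ are distinct, so they define a linear order on $[N]$, the *type* of $\alpha$.

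Call two linear orders equivalent if they agree on every edge of $G$. An *orientation* is an equivalence class $O$; these classes are the acyclic orientations of $G$. We write $\alpha\in O$ if the type of $\alpha$ belongs to $O$. We use the following classical result ([Be], [KP]; see [AF, Theorem 1.3]).

**(T)** *The main triangular projection is bounded on $\ell_p\hat\otimes\ell_q$ if $1/p+1/q>1$. Otherwise the norms of its finite sections are unbounded.*

Multiplying one triangular projection for each edge gives a bounded coordinate projection $P_O$ onto $X_O=[e_\alpha:\alpha\in O]$. We have $\sum_OP_O=\mathrm{Id}$.

A *spreading* is a strictly increasing $m:\mathbb N\to\mathbb N$ with $m(i)\equiv i\pmod N$. It acts entrywise on multi-indices. Define contractions $J_m,K_m$ by $J_me_\alpha=e_{m(\alpha)}$ and $K_me_{m(\alpha)}=e_\alpha$, with $K_m$ zero on the other basis tensors. They commute with every $P_O$, and $K_mJ_m=\mathrm{Id}$.

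For $A\subset[N]$ let $X[A]=\hat\bigotimes_{k\in A}\ell_{p_k}$, which is the scalar field if $A=\emptyset$. For a Banach space $F$ and $B\subset\mathbb N$, let $D_B$ be the contractive projection on $X[A]\hat\otimes F$ that restricts every coordinate in $A$ to $B$. The next lemma is the standard block-diagonal estimate; compare [AF, Theorem 1.3].

**Lemma 1.** *Let $A\ne\emptyset$ and $1/r=\min(1,a(A))$, and let the sets $B_t$ be pairwise disjoint.*

(a) *$(\sum_t\|D_{B_t}x\|^r)^{1/r}\le\|x\|$ for $x\in X[A]\hat\otimes F$.*

(b) *If $\dim F<\infty$ and $x_t=D_{B_t}x_t$, then $\|\sum_t x_t\|\le(\dim F)(\sum_t\|x_t\|^r)^{1/r}$.*

*Proof.* (a) It suffices to check elementary tensors, for which this is Hölder's inequality.

(b) An Auerbach basis reduces the claim to scalar $F$, and we may assume $r>1$. By convexity it suffices to treat $x_t=c_t\bigotimes_k x_{k,t}$, with $c_t\ge0$ and unit vectors $x_{k,t}$ supported in $B_t$. Independently for each $t$, choose signs $(\varepsilon_{k,t})_{k\in A}$ uniformly subject to $\prod_k\varepsilon_{k,t}=1$. Then
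$$\sum_tx_t=\mathbb E\bigotimes_{k\in A}\sum_t\varepsilon_{k,t}c_t^{ra_k}x_{k,t},$$
which has norm at most $(\sum_t c_t^r)^{a(A)}$. ∎

Let $1\le s<\infty$. An *$s$-system with constant $C$* is a sequence of vectors $u_t$ and functionals $\phi_t$ satisfying
$$\Big\|\sum c_tu_t\Big\|\le C\|c\|_s,\qquad \Big\|\sum c_t\phi_t\Big\|\le C\|c\|_{s'},\qquad |\phi_t(u_t)|\ge 1/C.$$
In $X[A]\hat\otimes F$ it is *disjoint* if $u_t=D_{B_t}u_t$ and $\phi_t=\phi_tD_{B_t}$ for some pairwise disjoint sets $B_t$.

**Lemma 2.** *If $X[A]\hat\otimes F$ has arbitrarily long disjoint $s$-systems with a fixed constant, then $\min(1,a(A))\le1/s$. Equality holds if $\dim F<\infty$.*

*Proof.* Consider a system of length $h$. The norms of the $u_t$ and $\phi_t$ lie in $[C^{-2},C]$.

Suppose $A\ne\emptyset$, and let $r$ be as in Lemma 1. Part (a) gives $C^{-2}h^{1/r}\le Ch^{1/s}$. If $\dim F<\infty$, part (b) gives, for suitable unimodular $\theta_t$,
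$$h/C\le\Big(\sum\phi_t\Big)\Big(\sum\theta_tu_t\Big)\le C^2(\dim F)\,h^{1/s'+1/r}.$$
Now let $h\to\infty$.

If $A=\emptyset$, the inequality is trivial, and $F$ cannot be finite-dimensional. Indeed, in finite dimensions $\max_{|c_t|=1}\|\sum c_tu_t\|$ dominates a fixed positive multiple of $\sum\|u_t\|$, and likewise for the $\phi_t$. This would force $s=s'=1$. ∎

A *symmetry* is a permutation of $[N]$ preserving weights. Symmetries act on orientations.

**Lemma 3.** *Let $1/r=\min(1,a([N]))$.*

(a) *$E\cong\ell_r(E)$ for $E=X$ and for $E=X_O$. Also $X^\vee\cong\ell_{r'}(X^\vee)$, read as a $c_0$-sum if $r=1$.*

(b) *For each symmetry $\tau$ there are contractions $S_\tau,S'_\tau$ on $X$ with $S'_\tau S_\tau=\mathrm{Id}$ and $S_\tau P_O=P_{\tau O}S_\tau$. In particular, $X_O\hookrightarrow_cX_{\tau O}$.*

*Proof.* (a) Take spreadings $m^1,m^2,\dots$ with disjoint ranges. By Lemma 1, the maps $(x_t)\mapsto\sum J_{m^t}x_t$ and $x\mapsto(K_{m^t}x)_t$ show that $\ell_r(E)\hookrightarrow_cE$. Writing $E\cong\ell_r(E)\oplus W$, we get
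$$E\cong\ell_r(E)\oplus\ell_r(E)\oplus W\cong\ell_r(E)\oplus E\cong\ell_r(E).$$
The adjoints of the two maps preserve finite combinations of coordinate functionals. They therefore restrict to the preduals, where the same argument applies.

(b) Choose a strictly increasing $m$ with $m(\mathbb N_k)\subset\mathbb N_{\tau(k)}$. Put $S_\tau e_\alpha=e_\beta$, where $\beta_{\tau(k)}=m(\alpha_k)$, and let $S'_\tau$ be the coordinate left inverse. ∎

For the reason given in the proof of (a), the operators $J_m,K_m,P_O,S_\tau,S_\tau'$ are all adjoints of operators on $X^\vee$.

We also use Pełczyński's decomposition method [LT]: if $E\hookrightarrow_cF\hookrightarrow_cE$ and $E$ is isomorphic to its $\ell_r$-sum or $c_0$-sum, then $E\cong F$.

## 3. Compressing an operator

**Proposition 4.** *For $T\in B(X)$ and $\epsilon>0$ there are a spreading $m$ and scalars $\lambda_O$ such that*
$$\Big\|K_mTJ_m-\sum_O\lambda_OP_O\Big\|\le\epsilon .$$

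*Proof.* Norm a matrix $(t(\beta,\alpha))$ by the supremum of the operator norms of its sections on the spaces $D_{[1,d]}X$. For the matrix of an operator, this is the operator norm.

For $n\ge0$, let $\mathcal F_n$ be the space of matrices of finite norm whose $(\beta,\alpha)$ entry depends only on the pattern of equalities and inequalities among
$$1,\dots,n,\ \alpha_1,\dots,\alpha_N,\ \beta_1,\dots,\beta_N.$$
Then $\mathcal F_n\subset\mathcal F_{n+1}$, and each $\mathcal F_n$ is finite-dimensional.

Fix a free ultrafilter on each $\mathbb N_k$. For an initial segment $(m_1,\dots,m_n)$ of a spreading, define
$$t_{m_1\dots m_n}(\beta,\alpha)=\lim_{m_{n+1}}\cdots\lim_{m_d}e^*_{m(\beta)}(Te_{m(\alpha)}).$$
Here $d\ge n$ bounds all entries of $\alpha$ and $\beta$, and each variable follows the ultrafilter of its residue class. This matrix has norm at most $\|T\|$. Limits in variables that do not occur can be omitted, so the matrix lies in $\mathcal F_n$.

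We have $t_{m_1\dots m_n}=\lim_{m_{n+1}}t_{m_1\dots m_{n+1}}$ entrywise. Since $\mathcal F_{n+1}$ is finite-dimensional, the convergence is in norm. So we can choose a spreading recursively with
$$\|t_{m_1\dots m_{n+1}}-t_{m_1\dots m_n}\|\le2^{-n-1}\epsilon\qquad(n\ge0).$$
The matrices $t_{m_1\dots m_n}$ and $K_mTJ_m$ have the same $n$-th section. Hence $\|K_mTJ_m-t\|\le\epsilon$, where $t=t_\emptyset\in\mathcal F_0$. It remains to identify $t$.

Suppose $\alpha_k\ne\beta_k$. Then $\alpha_k$ differs from all other entries of $\alpha$ and $\beta$. For any $h$, we can spread these entries apart and give $\alpha_k$ each of $h$ values without changing the pattern. This yields $h|t(\beta,\alpha)|\le\|T\|h^{1/p_k}$. Thus $t$ is diagonal, and its entry at $\alpha$ is a function $\lambda(\prec)$ of the type.

Suppose $\prec$ and $\prec'$ differ by swapping two consecutive vertices $k,l$ that are not adjacent in $G$. Fix the other entries, leaving a long gap for $\alpha_k$ and $\alpha_l$. We find that
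$$\lambda(\prec)\Delta_h+\lambda(\prec')(\mathrm{Id}-\Delta_h)$$
has norm at most $\|T\|$ on $\ell^h_{p_k}\hat\otimes\ell^h_{p_l}$, where $\Delta_h$ is the triangular projection or its complement. By (T), $\lambda(\prec)=\lambda(\prec')$.

Finally, any two equivalent orders are joined by such swaps. If they differ, some pair consecutive in the first is reversed in the second. That pair is not an edge, and swapping it reduces the number of disagreements. So $\lambda$ is constant on orientations. ∎

## 4. A normal form for complemented embeddings

Let $Y=X(\mathbf q)$, with $\mathbf q\in(1,\infty)^M$ and weights $b_j=1/q_j$. It has its own residue classes modulo $M$, spreadings and orientations. In this section and in §6, $\alpha$ denotes a multi-index for $Y$, and we put $\alpha_0=0$.

**Proposition 5.** *Let $\Omega$ be an orientation of $G(\mathbf q)$. Suppose $Y_\Omega\hookrightarrow_cE$, where $E=X$ or $E=X_O$. Then there are*

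* *a partition $[N]=A_0\cup A_1\cup\dots\cup A_M$, with empty parts allowed,*
* *finite intervals $B_0<B_1<B_2<\cdots$ of $\mathbb N$,*
* *operators $U:Y\to E$ and $V:X\to Y$,*

*with the following property. Let $Q_\alpha$ be the projection on $X$ that restricts the coordinates in $A_j$ to $B_{\alpha_j}$, for $0\le j\le M$. Then $u_\alpha=Ue_\alpha$ and $\phi_\alpha=e^*_\alpha V$ satisfy*
$$u_\alpha=Q_\alpha u_\alpha,\quad\phi_\alpha=\phi_\alpha Q_\alpha\quad\text{for all }\alpha,\qquad\inf_{\alpha\in\Omega}|\phi_\alpha(u_\alpha)|>0 .$$

The essential point is that one partition works for every linear order in $\Omega$.

*Proof.* Take $U_0:Y\to E$ and $V_0:X\to Y$ with $V_0U_0=P_\Omega$. Fix one order $j_1\prec\dots\prec j_M$ in $\Omega$.

*Step 1: localisation.* For $\alpha$ of type $\prec$, write $U_0e_\alpha=\sum_t\gamma_t\bigotimes_kx_{k,t}$, with unit vectors $x_{k,t}$, $\gamma_t\ge0$ and $\sum\gamma_t\le C:=\|U_0\|+1$. Define a positive measure on $\mathbb N$, of mass at most $NC$, by
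$$\nu_\alpha(n)=\sum_t\gamma_t|x_{k,t}(n)|^{p_k}\qquad(n\equiv k\bmod N).$$
Telescoping and Hölder's inequality give, for $S\subset\mathbb N$,
$$\|U_0e_\alpha-D_SU_0e_\alpha\|\le\sum_kC^{1-a_k}\nu_\alpha(\mathbb N\setminus S)^{a_k}.\tag{1}$$

Call a tuple $\mathbf n=(n_1<\dots<n_s)$, $0\le s\le M$, admissible if $n_t\equiv j_t\pmod M$ for all $t$. Admissible tuples of length $M$ correspond to multi-indices of type $\prec$. For shorter tuples, define $\nu_{\mathbf n}=\lim_n\nu_{\mathbf n,n}$ pointwise, along a fixed free ultrafilter on the appropriate residue class. These measures also have mass at most $NC$.

Let $\eta>0$. Choose $c_0\ge1$ with $\nu_\emptyset((c_0,\infty))<\eta$. Recursively choose the value $m(i)$ of a spreading, and then $c_i>c_{i-1}$, so that
$$\sum_{n\le c_{i-1}}|\nu_{\mathbf n,m(i)}(n)-\nu_{\mathbf n}(n)|<\eta,\qquad\nu_{\mathbf n,m(i)}((c_i,\infty))<\eta$$
for the finitely many admissible tuples $(\mathbf n,m(i))$ drawn from $m(1),\dots,m(i)$. Put $B_0=[1,c_0]$ and $B_i=(c_{i-1},c_i]$.

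Let $\alpha$ have type $\prec$ and entries $i_1<\dots<i_M$. Put $S_s=B_0\cup B_{i_1}\cup\dots\cup B_{i_s}$ and $\nu^s=\nu_{m(i_1),\dots,m(i_s)}$. Splitting at $c_{i_s-1}$ gives
$$\nu^s(\mathbb N\setminus S_s)\le\nu^{s-1}(\mathbb N\setminus S_{s-1})+2\eta.$$
So $\nu_{m(\alpha)}$ has mass at most $(2M+1)\eta$ outside $S(\alpha)=\bigcup_{j=0}^MB_{\alpha_j}$. Replace $U_0,V_0$ by $U_0J_m,K_mV_0$. If $\eta$ is small enough, (1) gives
$$|e_\alpha^*V_0D_{S(\alpha)}U_0e_\alpha|\ge\tfrac12\qquad\text{for all $\alpha$ of type $\prec$}.\tag{2}$$

*Step 2: splitting.* For $f:[N]\to\{0,\dots,M\}$, let $Q^f_\alpha$ restrict each coordinate $k$ to $B_{\alpha_{f(k)}}$. Then $D_{S(\alpha)}=\sum_fQ^f_\alpha$. There are bounded operators $U_f,V_f$ with
$$U_fe_\alpha=Q_\alpha^fU_0e_\alpha,\qquad e_\alpha^*V_f=e_\alpha^*V_0Q^f_\alpha\qquad\text{for all }\alpha.$$

To see this, treat one coordinate $k$ at a time. If $f(k)=0$, compose with a fixed contractive projection. If $f(k)=j\ge1$, take independent signs $(\varepsilon_i)_{i\ge0}$. Let $R_\varepsilon$ multiply the $k$-th factor of $X$ by $\varepsilon_i$ on $B_i$. Let $R'_\varepsilon$ multiply the basis vector $e_i$ of the $j$-th factor of $Y$ by $\varepsilon_i$. The strong averages $\mathbb E\,R_\varepsilon U_0R'_\varepsilon$ and $\mathbb E\,R'_\varepsilon V_0R_\varepsilon$ perform the required restriction. Coordinate projections commute with $P_O$, so $U_f$ still maps into $E$.

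*Step 3: choosing $f$.* The diagonal entries of $V_fU_f$ are $\lambda_f(\alpha)=e_\alpha^*V_0Q_\alpha^fU_0e_\alpha$. Put $\epsilon=\frac16(M+1)^{-N}$. The conclusion of Proposition 4 survives further spreadings. Applying it successively to the operators $V_fU_f$, we obtain one spreading $m'$ and scalars $\mu_f$ such that
$$|\lambda_f(m'(\alpha))-\mu_f|\le\epsilon\qquad\text{for all $f$ and all }\alpha\in\Omega.$$
By (2), $|\lambda_f(m'(\alpha))|\ge3\epsilon$ for some $f$ and some $\alpha$ of type $\prec$. For this $f$, we get $|\lambda_f(m'(\alpha))|\ge\epsilon$ for every $\alpha\in\Omega$.

Take $A_j=f^{-1}(j)$, $U=U_fJ_{m'}$ and $V=K_{m'}V_f$, and rename $B_{m'(i)}$ as $B_i$ for $i\ge1$. ∎

**Proposition 6.** *In this normal form, let $\prec$ be any order in $\Omega$, extended by $0\prec j$ for all $j\in[M]$.*

(i) *$a(A_j)\le b_j$ for all $j\in[M]$.*

(ii) *If $j$ is last in $\prec$, then $a(A_j)=b_j$.*

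(iii) *If $j\in[M]$ is next to last in $\prec$, then $A_j\neq\emptyset$.*

(iv) *Suppose $E=X_O$. If $k\in A_i$ and $l\in A_j$ are adjacent in $G(\mathbf p)$ and $i\prec j$, then $O$ puts $k$ before $l$.*

*Proof.* (i) There are arbitrarily long lists of multi-indices of type $\prec$ that differ only in entry $j$. The corresponding $(u_\alpha,\phi_\alpha)$ are disjoint $q_j$-systems, with a fixed constant, in $X=X[A_j]\hat\otimes X[[N]\setminus A_j]$. Apply Lemma 2 and use $b_j<1$.

(ii) Now the other entries can be fixed independently of the length of the list. The coordinates outside $A_j$ are then confined to fixed finite sets. So Lemma 2 applies with $F$ finite-dimensional.

(iii) Let $v$ be last, and fix all entries other than $j$ and $v$. Take arbitrarily long lists of multi-indices of type $\prec$ with distinct $j$-entries and distinct $v$-entries. By Lemma 1 applied in $Y$, they give $s$-systems with a fixed constant, where $1/s=\min(1,b_j+b_v)$. These systems are disjoint in $X[A_j\cup A_v]\hat\otimes F$, for a fixed finite-dimensional $F$. By Lemma 2 and (ii),
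$$\min(1,a(A_j)+b_v)=\min(1,b_j+b_v)>b_v.$$

(iv) Take $\alpha$ of type $\prec$. The nonzero vector $u_\alpha\in X_O$ has some $\gamma\in O$ in its support. Then $\gamma_k\in B_{\alpha_i}$ and $\gamma_l\in B_{\alpha_j}$, so $\gamma_k<\gamma_l$. ∎

## 5. Proof of Theorem A

Two facts follow directly from the definition of $G$.

* Every isolated vertex has strictly smaller weight than every non-isolated vertex.
* A vertex of maximal weight is adjacent to every other non-isolated vertex.

**Proposition 7.** *If $X\hookrightarrow_cX_O$ for some $O$, then condition 1 of Theorem A holds.*

*Proof.* We may assume that $G$ has an edge. Let $v$ have maximal weight, and let $w$ have minimal weight among the non-isolated vertices. It suffices to prove $a_v=a_w$. Since $X_\Omega\hookrightarrow_cX_O$ for every $\Omega$, we may apply §4 with $Y=X$ and any orientation $\Omega$. We do so twice.

*First take the orientation of an order with $w$ last.* Let $I$ be the set of isolated vertices. Any $j\in I$ can be moved to the last place without changing the orientation. So $a(A_j)=a_j$ by Proposition 6(ii), and $A_j$ is a nonempty subset of $I$. These $|I|$ disjoint sets therefore cover $I$.

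Hence $A_w$ consists of non-isolated vertices. Since $a(A_w)=a_w$, we have $A_w=\{w'\}$, with $w'$ non-isolated and $a_{w'}=a_w$. By Proposition 6(iv), $O$ puts $w'$ after all its neighbours.

*Next let $\Lambda=\{k:a_k\le1/2\}$.* This set spans no edges and does not contain $v$. Take the orientation of an order with $v$ last and the elements of $\Lambda$ immediately before it, and consider the resulting new partition. Any $j\in\Lambda$ can be moved to the next-to-last place without changing the orientation. By Proposition 6(i) and (iii), $A_j$ is a nonempty subset of $\Lambda$. These sets therefore cover $\Lambda$.

Hence every element of $A_v$ has weight greater than $1/2$. Since $a(A_v)=a_v<1$, we have $A_v=\{v'\}$ with $a_{v'}=a_v$. Again, $O$ puts $v'$ after all its neighbours.

If $v'\ne w'$, they are adjacent and $O$ puts each after the other, which is impossible. So $v'=w'$ and $a_v=a_w$. ∎

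Following an idea of Dosev and Johnson [DJ], put
$$\mathcal M_O=\{T\in B(X):\mathrm{Id}_{X_O}\text{ does not factor through }T\}.$$

**Lemma 8.** *Each $\mathcal M_O$ is a proper ideal, and every proper ideal lies in some $\mathcal M_O$. Moreover, $\mathcal M_\Omega\subset\mathcal M_O$ if and only if $X_\Omega\hookrightarrow_cX_O$.*

*Proof.* Let $R\in B(X_O)$. Proposition 4, applied to $RP_O$, compresses $R$ to within $1/4$ of a scalar $\lambda$, and $\mathrm{Id}-R$ to within $1/4$ of $1-\lambda$. So $\mathrm{Id}_{X_O}$ factors through $R$ or through $\mathrm{Id}-R$.

If $\mathrm{Id}_{X_O}=S'(T_1+T_2)S$, apply this to $R=S'T_1S$. It follows that $\mathcal M_O$ is closed under addition. It is clearly stable under multiplication on either side, and it omits $P_O$.

An ideal contained in no $\mathcal M_O$ contains every $P_O$, hence the identity. Finally, $\mathcal M_\Omega\subset\mathcal M_O$ implies $P_O\notin\mathcal M_\Omega$, that is, $X_\Omega\hookrightarrow_cX_O$. The converse follows by composing factorisations. ∎

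*Proof of Theorem A.* Assume condition 1. The non-isolated vertices then all have the same weight and form a complete graph. So the symmetries act transitively on the orientations $O_1,\dots,O_n$. By Lemmas 3(b) and 8, all the $\mathcal M_O$ coincide, which gives condition 5.

Fix $O$, symmetries $\tau_t$ with $\tau_tO_t=O$, and spreadings $m^t$ with disjoint ranges. Put
$$L=\sum_{t=1}^nJ_{m^t}S_{\tau_t}P_{O_t},\qquad L'=\sum_{t=1}^nS'_{\tau_t}K_{m^t}.$$
Then $L'L=\mathrm{Id}$ and $P_OL=L$. For $T\in B(X)$, Proposition 4 gives $m$ and $\lambda$ with
$$\|L'K_mTJ_mL-\lambda\,\mathrm{Id}\|\le1/4.$$
One of $|\lambda|$, $|1-\lambda|$ is at least $1/2$. So condition 4 holds with constant $4\|L\|\|L'\|$.

The operators $L,L',J_m,K_m$ are adjoints. Taking $T$ to be an adjoint gives the same estimate, and hence the same factorisation property, on $X^\vee$. Applying this property to projections, and using Lemma 3(a) and Pełczyński's method, gives conditions 2 and 3. The same argument shows that 4 implies 2.

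Conversely, if $X=\bigoplus_OX_O$ is primary, then $X\cong X_O$ for some $O$. If $X^\vee$ is primary, decompose it in the same way and dualise to reach the same conclusion.

If $B(X)$ has a unique maximal ideal, some $P_O$ lies outside it and so generates $B(X)$ as an ideal. Then $X$ embeds complementably in a finite direct sum of copies of $X_O$. That sum is isomorphic to $X_O$ by Lemma 3(a).

In each of these cases, Proposition 7 gives condition 1. ∎

## 6. Rigidity before the last variable

Proposition 6(ii) concerns the last variable. For an earlier variable, the coordinates attached to later variables lie in blocks of uncontrolled dimension, so the equality case of Lemma 2 does not apply. We overcome this by passing to ultrapowers.

**Proposition 9.** *In the normal form of Proposition 5, let $\prec$ belong to $\Omega$ and let $j\in[M]$. Suppose that for every $l\succ j$, the set $A_l$ is a single vertex of weight $b_l$. Then $a(A_j)=b_j$.*

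We use the following standard facts for $1<r<\infty$. An ultrapower $Z$ of $\ell_r$ is an $L_r$-space [H], and has cotype $\max(2,r)$. Every separable subspace of $Z$ lies in a separable, contractively complemented $L_r$-subspace, and the latter has an unconditional basis [LT]. Using that basis, we obtain:

**(U)** *Given countably many elements of $Z\hat\otimes W$, there are finite-rank projections $R_b$, $b\in\mathbb N$, on $Z$ such that $R_b\otimes \mathrm{Id}\to \mathrm{Id}$ on each of these elements. Moreover, for blocks $\Pi_t=R_{b_t'}-R_{b_t}$ with $b_1<b_1'\le b_2<b_2'\le\cdots$, the finite sums $\sum\theta_t\Pi_t$ with $|\theta_t|\le1$ are uniformly bounded.*

An operator on one factor will also denote its tensor product with the identities on the others. Implied constants in $\lesssim$ do not depend on $h$ or on the choice of unit vectors.

*Proof of Proposition 9.* Put $s=q_j$, and let $r_1,\dots,r_d$ be the exponents of the variables after $j$, in order. Fix the entries of $\alpha$ before $j$, consistently with $\prec$. Denote the remaining entries by $i,n_1,\dots,n_d$. Each ranges over its residue class, and $i$ exceeds the fixed entries.

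The coordinates attached to the fixed entries, together with those in $A_0$, are confined to finite sets. They contribute a finite-dimensional factor $F$. Put $H=X[A_j]\hat\otimes F$.

Let $\mathcal U_k$ be a free ultrafilter on the range of $n_k$, and let $Z_k=(\ell_{r_k})_{\mathcal U_k}$. Put
$$W_k=H\hat\otimes\ell_{r_1}\hat\otimes\cdots\hat\otimes\ell_{r_k}\hat\otimes Z_{k+1}\hat\otimes\cdots\hat\otimes Z_d\qquad(0\le k\le d).$$
By hypothesis, $W_d$ is a contractively complemented subspace of $X$ containing all the vectors $u_{i,n_1,\dots,n_d}$.

*Step 1: passing to the limit.* For $k=d,d-1,\dots,0$ we construct $u_{i,n_1,\dots,n_k}\in W_k$ and $\phi_{i,n_1,\dots,n_k}\in W_k^*$ with the following properties, for one constant $C$.

* **(P1)** Both are unchanged by restricting the coordinates in $A_j$ to $B_i$, and the factor $\ell_{r_t}$ to $B_{n_t}$ for each $t\le k$.
* **(P2)** When a single index varies, they satisfy the two upper estimates of a $\sigma$-system with constant $C$. Here $\sigma=s$ for the index $i$, and $\sigma=r_t$ for $n_t$.
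* **(P3)** Their pairing has modulus at least $1/C$ when $i<n_1<\dots<n_k$.

For $k=d$ these properties come from Proposition 5. Suppose they hold at level $k\ge1$. Write $r=r_k$, $W_k=\ell_r\hat\otimes W$ and $W_{k-1}=Z_k\hat\otimes W$. Consider the contraction
$$\iota:W_{k-1}\to(W_k)_{\mathcal U_k},\qquad\iota((z_n)\otimes w)=(z_n\otimes w).$$

This map is isometric. Indeed, the identity of $W$ is a strong limit of contractive finite-rank projections, so it suffices to treat finite-dimensional $W$. In that case $\iota$ is bijective. Given $\eta>0$, choose a sufficiently fine finite net $(w_t)$ in the unit sphere of $W$. Every $x\in\ell_r\hat\otimes W$ can be written as $\sum_tz_t\otimes w_t$ with $\sum\|z_t\|\le(1+\eta)\|x\|$. Doing this for each term of a bounded sequence gives $\|\iota^{-1}\|\le1+\eta$.

For our $W$, the range of $\iota$ is therefore closed. It contains every bounded sequence lying in $\ell_r\otimes W'$ for a single finite-dimensional $W'\subset W$.

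Fix $i,n_1,\dots,n_{k-1}$ and put $x_n=u_{i,n_1,\dots,n_{k-1},n}$. We claim that $(x_n)$ lies in the range of $\iota$. For $l>k$, apply (U) to the $x_n$ in the factor $Z_l$. We first show that
$$\lim_{b\to\infty}\sup_n\|x_n-R_bx_n\|=0.\tag{3}$$

Suppose not. Since $R_bx_n\to x_n$ for each fixed $n$, a gliding hump gives $\delta>0$, distinct indices $n(t)$, and successive blocks $\Pi_t$ with $\|\Pi_tx_{n(t)}\|\ge\delta$. Put $\kappa=\max(2,r_l)$. Cotype and unconditionality give
$$\Big(\sum_t\|\Pi_tz\|^\kappa\Big)^{1/\kappa}\lesssim\|z\|\qquad(z\in Z_l).$$
Let $\rho=\min(1,1/r+1/\kappa)$, so that $\rho>1/r$. Let $\Gamma_t$ restrict the factor $\ell_r$ to $B_{n(t)}$. Hölder's inequality on elementary tensors gives
$$\Big(\sum_t\|\Gamma_t\Pi_tx\|^{1/\rho}\Big)^\rho\lesssim\|x\|\qquad(x\in W_k).$$
For $x=\sum_{t\le h}x_{n(t)}$, (P1) and (P2) yield $\delta h^\rho\lesssim h^{1/r}$. This is false for large $h$, which proves (3).

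By (P1), the $x_n$ are already confined to fixed finite-dimensional subspaces in the factors $H,\ell_{r_1},\dots,\ell_{r_{k-1}}$. By (3), they can be truncated uniformly in each $Z_l$, $l>k$. Since the range of $\iota$ is closed, the claim follows. Define
$$u_{i,n_1,\dots,n_{k-1}}=\iota^{-1}((x_n)),\qquad\phi_{i,n_1,\dots,n_{k-1}}=(\phi_{i,n_1,\dots,n_{k-1},n})_{\mathcal U_k}\circ\iota.$$
The map $\iota$ is isometric and intertwines operators acting on $W$. The new pairing is the limit of the old pairings. So (P1)–(P3) persist.

At level $0$ we obtain an infinite disjoint $s$-system $(u_i,\phi_i)$ in
$$W_0=X[A_j]\hat\otimes F\hat\otimes Z_1\hat\otimes\cdots\hat\otimes Z_d.$$
For $y\in H$ and $z_k=(z_{k,n})_n\in Z_k$, the construction gives
$$\phi_i(y\otimes z_1\otimes\dots\otimes z_d)=\lim_{n_1}\cdots\lim_{n_d}\phi_{i,n_1,\dots,n_d}(y\otimes z_{1,n_1}\otimes\dots\otimes z_{d,n_d}).\tag{4}$$

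*Step 2: an estimate for random signs.* Fix $l\in[d]$ and unit vectors $y\in H$ and $z_k\in Z_k$ for $k\ne l$. Let $\psi_i\in Z_l^*$ be (4) regarded as a function of $z_l$. Put $\gamma=\max(0,1/2-1/s)$. We claim that for every set $S$ of $h$ indices,
$$\mathbb E\Big\|\sum_{i\in S}\varepsilon_i\psi_i\Big\|\lesssim h^\gamma.\tag{5}$$

Write $r=r_l$. Choose a unit vector $z^\varepsilon\in Z_l$ for each $\varepsilon\in\{\pm1\}^S$. Represent all the ultrapower vectors by sequences in the unit balls. Take indices $n_k$ for $k\ne l$, and distinct values $n(\varepsilon)$ of the $l$-th index. The vector
$$\zeta=2^{-h/r}\sum_\varepsilon 1_{B_{n(\varepsilon)}}z^\varepsilon_{n(\varepsilon)}\in\ell_r$$
has norm at most $1$. Hence so does $x=y\otimes z_{1,n_1}\otimes\dots\otimes\zeta\otimes\dots\otimes z_{d,n_d}\in X$, where $\zeta$ occupies place $l$.

Suppressing the fixed entries, consider the functional
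$$g=2^{-h/r'}\sum_\varepsilon\sum_{i\in S}\varepsilon_i\,e^*_{i,n_1,\dots,n(\varepsilon),\dots,n_d}\in Y^*.$$
Its norm is that of the map $c\mapsto\sum c_i\varepsilon_i$ from $\ell_s(S)$ to $L_{r'}(\{\pm1\}^S)$, with the uniform probability measure. Khintchine's inequality gives $\|g\|\lesssim h^\gamma$. By (P1),
$$g(Vx)=\mathbb E_\varepsilon\sum_{i\in S}\varepsilon_i\,\phi_{i,n_1,\dots,n(\varepsilon),\dots,n_d}\big(y\otimes z_{1,n_1}\otimes\dots\otimes z^\varepsilon_{n(\varepsilon)}\otimes\dots\otimes z_{d,n_d}\big).$$
Take iterated limits as in (4), replacing the limit in $n_l$ by successive limits in all the $n(\varepsilon)$. Each summand involves only one $n(\varepsilon)$, so
$$\Big|\mathbb E_\varepsilon\sum_{i\in S}\varepsilon_i\psi_i(z^\varepsilon)\Big|\lesssim h^\gamma.$$
Choosing each $z^\varepsilon$ to norm $\sum\varepsilon_i\psi_i$ proves (5).

*Step 3: truncating the ultrapowers.* Apply (U) to the $u_i$ in the factor $Z_l$. We claim that
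$$\lim_{b\to\infty}\sup_i|\phi_i(u_i-R_bu_i)|=0.\tag{6}$$
Otherwise there are $\delta>0$, distinct indices $i(t)$, and successive blocks $\Pi_t$ with $|\phi_{i(t)}(\Pi_tu_{i(t)})|\ge\delta$. For unimodular $\theta_t$ and $z\in Z_l$,
$$\sum_{t\le h}\theta_t\psi_{i(t)}(\Pi_tz)=\mathbb E\Big(\sum_{t\le h}\varepsilon_t\psi_{i(t)}\Big)\Big(\sum_{t\le h}\varepsilon_t\theta_t\Pi_tz\Big).$$
Use (5) and (U), and take the supremum over elementary tensors of norm one. This gives
$$\Big\|\sum_{t\le h}\theta_t\phi_{i(t)}\Pi_t\Big\|\lesssim h^\gamma,$$
uniformly in the $\theta_t$. For suitable $\theta_t$ we then have
$$\delta h\le\mathbb E\Big(\sum_{t\le h}\varepsilon_t\theta_t\phi_{i(t)}\Pi_t\Big)\Big(\sum_{t\le h}\varepsilon_tu_{i(t)}\Big)\lesssim h^{\gamma+1/s}=h^{\max(1/s,\,1/2)}.$$
This is false for large $h$, which proves (6).

For large $b$, therefore, $(R_bu_i,\phi_i)$ is again a disjoint $s$-system. The functionals are unchanged, so (5) remains available and we can truncate successively for $l=1,\dots,d$. Restricting the functionals at the end gives an infinite disjoint $s$-system in $X[A_j]\hat\otimes F'$, with $F'$ finite-dimensional. Lemma 2 gives $\min(1,a(A_j))=1/s=b_j$. Since $b_j<1$, this says $a(A_j)=b_j$. ∎

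## 7. Proofs of Theorems B and C

*Proof of Theorem B.* Arrange the weights as $a_1\le\dots\le a_N$ and $b_1\le\dots\le b_M$, and extend both lists by $+\infty$. Suppose the lists first differ at position $t$. By symmetry we may assume $b_t<a_t$, so $t\le M$.

Let $\Omega$ be the orientation of the order $M\prec\dots\prec2\prec1$. Apply Proposition 5 to $Y_\Omega\hookrightarrow_cX$.

Let $j\le t$, and suppose inductively that $A_l$ is a single vertex of weight $b_l=a_l$ for each $1\le l<j$. Proposition 9 gives $a(A_j)=b_j>0$. Every vertex outside $A_1\cup\dots\cup A_{j-1}$ has weight at least $a_j$. If $j<t$, this forces $A_j$ to be a single vertex of weight $b_j$, and the induction continues. If $j=t$, it contradicts $b_t<a_t$. ∎

For Theorem C we first make an observation.

**(R)** *If $\mathbf q$ is non-resonant for $\mathbf p$, then every normal form satisfies $a(A_j)=b_j$ for all $j\in[M]$.*

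An isolated vertex can be put last within any orientation, so for such a vertex (R) is Proposition 6(ii). For the other vertices, choose an order in $\Omega$ with the isolated vertices first, and work backwards from the end. At each non-isolated $j$, Proposition 9 gives $a(A_j)=b_j$. Non-resonance then makes $A_j$ a singleton, so the induction continues.

*Proof of Theorem C.* (a) Necessity follows from Proposition 5 and (R). Conversely, given the sets $A_j$, Lemma 1 gives $\ell_{q_j}\hookrightarrow_cX[A_j]$. Tensor these embeddings and their left inverses, fixing a basis vector in each unused factor.

(b) Suppose $X_\Omega\hookrightarrow_cX_O$. By (R), the $N$ disjoint sets $A_1,\dots,A_N\subset[N]$ are nonempty and satisfy $a(A_j)=a_j$. Hence $A_j=\{\tau(j)\}$ for a symmetry $\tau$. Proposition 6(iv) gives $O=\tau\Omega$.

By Lemmas 3(b) and 8, the ideals $\mathcal M_O$ are therefore equal within each orbit and incomparable between different orbits. Every proper ideal lies in one of them, so they are exactly the maximal ideals.

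If the $p_k$ are distinct and at most $2$, then $G$ is complete and the only symmetry is the identity. This gives $N!$ maximal ideals. ∎
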